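\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\alg}{\text{-}\mathbf{alg}}
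\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\cod}{cod}

\title{Which model structures are algebraic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Garner's algebraic small object argument converges for every set of arrows that permits Quillen's, with no presentability or boundedness hypothesis on the category. It follows that every cofibrantly generated model category in the sense of Hovey and Hirschhorn is algebraic, and that Kan's hypotheses alone suffice to produce an algebraic Quillen adjunction by transfer. We also algebraicize small diagrams of Quillen adjunctions and sharpen Riehl's theorem on comparison maps. Finally, we show that smallness cannot be dispensed with altogether. There is a model structure with functorial factorizations that underlies no algebraic model structure, and there is a Quillen adjunction between cofibrantly generated model categories that is not algebraic for any choice of algebraic model structures.
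\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The factorizations in a model category are usually built by attaching cells. Quillen's small object argument asks very little of the category in which this takes place: colimits should exist, and the domains of the generating arrows should be small relative to the cell complexes built from those arrows. This is the hypothesis in the standard definition of a cofibrantly generated model category \cite{Hov99,Hir03}.

Grandis and Tholen \cite{GT06} introduced factorizations with more structure, in which the left factor is a comonad and the right factor is a monad, and Garner \cite{Gar09} found a version of the small object argument that produces them. On this foundation Riehl \cite{Rie11} defined \emph{algebraic model structures} and \emph{algebraic Quillen adjunctions}. Her main results say that cofibrantly generated model structures are algebraic, that they can be transferred along adjunctions, and that the resulting Quillen adjunctions are algebraic as well.

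These results inherit a hypothesis from Garner's theorem: \emph{every} object of the category must be presentable, or else bounded with respect to a proper, well-copowered factorization system. The reason is that Garner's construction identifies cells as well as attaching them, so its chains are not cell complexes and Quillen's hypothesis says nothing about them. Later work has retained a condition of this kind. Blumberg and Riehl \cite{BR14} build it into their convention on cofibrant generation, remarking that they know of no example separating it from Quillen's. The theory of accessible model categories \cite{BG16,Ros17,GKR20} takes place in locally presentable categories, and Bourke's existence theorem for free algebraic injectives \cite{Bou20} uses Garner's conditions. Van den Berg \cite{vdB26} restricts only the objects occurring in the generators, but requires smallness for arbitrary chains. Cavallo and Sattler \cite{CS25} require smallness of the domains relative to a chosen class of arrows, which must however accommodate the identifications in Garner's construction. The difficulty disappears when the cell complexes are monomorphisms; compare Radulescu-Banu \cite{RB99} and Nikolaus \cite{Nik11}.

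We show that Quillen's hypothesis is enough. We then consider the two statements one would hope for next, that every model structure with functorial factorizations is algebraic and that every Quillen adjunction between cofibrantly generated model categories is algebraic, and disprove both.

Section \ref{backsec} recalls the results we use. Section \ref{soasec} contains the main construction. If a set of arrows permits Quillen's argument, then Quillen's factorization carries an idempotent whose splitting is an algebraic factorization (Theorem \ref{soathm}). Moreover, if Quillen's construction can be stopped at $\lambda$, then Garner's converges to this splitting by stage $\lambda\cdot\omega$ (Theorem \ref{convthm}). An example shows that the domains of the generators need not be presentable, bounded, or small relative to the identification of cells.

In Section \ref{modelsec}, we deduce that every cofibrantly generated model category is algebraic (Theorem \ref{modelthm}) and remove the hypothesis on the category from Riehl's transfer theorems for sets of generators (Theorem \ref{transferthm}). We then lift small diagrams of Quillen adjunctions, not necessarily arising from transfer, provided the left adjoints take the domains of the generators to small objects (Theorem \ref{diagramthm}). In particular, every small diagram of accessible model categories lifts.

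Section \ref{compsec} concerns Riehl's theorem that the comparison map between the two factorizations consists of algebraic cofibrations when the cofibrations are monomorphisms. For sets of generators, we need only that the cofibrations be injective on maps out of the domains of the generating trivial cofibrations (Theorem \ref{compthm}). Without some such hypothesis, the conclusion can fail for every choice of algebraic model structure.

The last two sections contain the counterexamples. In Section \ref{nonalgsec}, we construct a model structure with functorial factorizations, determined by three arrows, that admits no fibrant replacement monad (Theorem \ref{nonalgthm}). If the measurable cardinals form a set, there is also a non-algebraic functorial model structure on a locally presentable category. We do not know whether the set-theoretic assumption is needed for this last statement; it is used nowhere else. In Section \ref{nonadjsec}, we construct a Quillen adjunction between cofibrantly generated model categories that cannot be made algebraic (Theorem \ref{nonadjthm}).

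Following \cite{Rie11}, we write \emph{wfs} and \emph{awfs} for weak factorization systems and algebraic weak factorization systems. Categories are locally small, model categories are complete and cocomplete, and we use the axiom of choice.

\section{Background and earlier results}\label{backsec}

We will construct awfs and their morphisms by describing categories of algebras. This section collects the results that allow us to do so.

\subsection{Algebras and coalgebras}\label{awfsssec}

Write $\M^\two$ for the arrow category of $\M$ and $(u,v)\colon f\Ra g$ for its morphisms. An \emph{awfs} $(\LL,\RR)$ is a functorial factorization $f=Rf\cdot Lf$, through an object $Ef$, together with extensions of the copointed functor $L$ to a comonad and the pointed functor $R$ to a monad, satisfying a distributive law \cite[\S2.3]{Rie11}. Its \emph{underlying wfs} consists of the retracts of $\LL$-coalgebras and the retracts of $\RR$-algebras.

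Algebras have an associative and unital composition law, which is natural in the sense that vertical composites of maps of algebras are maps of algebras. The same holds for coalgebras \cite[\S2.5]{Rie11}. Colimits of coalgebras are created in $\M^\two$. An identity arrow has a unique coalgebra structure, and every square from an identity to a coalgebra is a map of coalgebras. The following converse is due to Garner.

\begin{thm}[{\cite[Theorem 2.24]{Rie11}, \cite[Theorem 6]{BG16}}]\label{recthm}
Let $\RR$ be a monad on $\M^\two$ over $\cod\colon\M^\two\to\M$. A natural, associative, unital composition law on $\RR\alg$ is the composition law of a unique awfs $(\LL,\RR)$. The comultiplication $\delta_f\colon Ef\to ELf$ is the map of algebras from the free algebra $Rf$ to the composite $Rf\cdot RLf$, over $\cod f$, with $\delta_f\cdot Lf=LLf$.
\end{thm}

Let $\J$ be a small category over $\M^\two$; a \emph{set} of arrows is the case where $\J$ is discrete. A \emph{problem} for $f$ is a triple $(j,u,v)$ with $j\in\J$ and $(u,v)\colon j\Ra f$. A \emph{lifting function} $\phi$ assigns a diagonal filler $\phi(j,u,v)$ to each problem, compatibly with the morphisms of $\J$. Arrows with lifting functions, and the squares that preserve them, form a category $\J^\boxslash$. The class of underlying arrows is closed under retracts \cite[Lemma 2.30]{Rie11}. The composite of $(f,\phi)$ and $(g,\psi)$ is $(gf,\psi\bullet\phi)$, where
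\begin{equation}\label{compeq}
(\psi\bullet\phi)(j,u,v)=\phi\bigl(j,u,\psi(j,fu,v)\bigr).
\end{equation}
This law is natural, associative, and unital. We say that $\J$ \emph{generates} $(\LL,\RR)$ if there is a composition-preserving isomorphism $\RR\alg\cong\J^\boxslash$ over $\M^\two$.

\subsection{Algebraic model structures and lifts}\label{liftssec}

An \emph{algebraic model structure} on a model category consists of awfs $(\CC_t,\FF)$ and $(\CC,\FF_t)$ whose underlying wfs are (trivial cofibrations, fibrations) and (cofibrations, trivial fibrations), together with a morphism of awfs $\xi\colon(\CC_t,\FF)\to(\CC,\FF_t)$, the \emph{comparison map}. An \emph{algebraic Quillen adjunction} is an adjunction $T\dashv S$ with the structure of an adjunction of awfs for each of the two pairs, commuting with the comparison maps \cite[Definitions 3.1 and 3.11]{Rie11}.

Given awfs on $\K$ and $\M$, a \emph{lift} of $S\colon\K\to\M$ will mean a composition-preserving functor between the categories of algebras that lies over $S$. By \cite[Lemmas 6.9 and 6.12]{Rie11}, adjunctions of awfs over $T\dashv S$ correspond bijectively to lifts of $S$, and morphisms of awfs correspond to lifts of the identity. These correspondences respect composition. So a comparison map is the same as a lift $\xi^*\colon\FF_t\alg\to\FF\alg$ of the identity, and an algebraic Quillen adjunction is the same as a pair of lifts of $S$ commuting with the functors $\xi^*$. The left adjoint of an adjunction of awfs takes coalgebras to coalgebras.

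\subsection{Smallness}

A \emph{relative $I$-cell complex} is a transfinite composite of pushouts of elements of $I$. An object $A$ is \emph{small relative to} a class of arrows if $\M(A,-)$ preserves the colimits of all continuous chains of sufficiently large cofinality whose successor steps lie in that class.

\begin{defn}
A set $I$ of arrows in a cocomplete category \emph{permits Quillen's argument} if its domains are small relative to the relative $I$-cell complexes. A model category is \emph{cofibrantly generated} if its trivial fibrations and fibrations are characterized by the right lifting property against sets $I$ and $J$ that permit Quillen's argument.
\end{defn}

If $I$ permits Quillen's argument, then its domains are small relative to the entire left class of the wfs it generates \cite[Proposition 2.1.16]{Hov99}.

We say that a cocomplete category satisfies \emph{Garner's condition} if every object is presentable, or every object is bounded with respect to some proper, well-copowered orthogonal factorization system. In this case every small category of arrows generates an awfs \cite[Theorem 4.4]{Gar09}.

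\subsection{Categories of structures}\label{structssec}

Our examples have a common form. An object consists of an object $U$ of a category monadic over $\Set$, some further sets, and some functions and relations among the underlying sets, subject to equations and implications between atomic conditions. Morphisms preserve all of this structure. Usually $U$ is a compact Hausdorff space. Morphisms are then continuous on $U$, but no continuity is asked of the structural functions.

Limits are formed on underlying sets. In each example, the size of the subobject generated by a set of elements is bounded in terms of the size of that set. By Freyd's adjoint functor theorem, all colimits exist, as do the objects $\langle\,\text{generators}\mid\text{relations}\,\rangle$. The free compact Hausdorff space on a set $S$ is its Stone--\v{C}ech compactification $\beta S$, which has cardinality $2^{2^{|S|}}$ when $S$ is infinite.

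\section{Comparing the two small object arguments}\label{soasec}

Quillen's construction solves each problem many times over. Instead of identifying the redundant solutions as they appear, we wait until the construction is finished and discard them all at once.

\begin{thm}\label{soathm}
In any cocomplete category, a set $I$ that permits Quillen's argument generates an awfs. Its underlying wfs is the wfs generated by $I$, and its factorization of each arrow is a retract of Quillen's.
\end{thm}

\subsection{An idempotent on Quillen's factorization}

Fix $f\colon X\to Y$. Quillen's construction is a continuous chain of arrows $f_\alpha\colon X_\alpha\to Y$ with $f_0=f$, in which $X_{\alpha+1}$ is obtained from $X_\alpha$ by attaching a cell $c_\alpha(p)\colon\cod i\to X_{\alpha+1}$ for each problem $p=(i,u,v)$ for $f_\alpha$. By hypothesis there is a limit ordinal $\lambda$ such that
\begin{equation}\label{stopeq}
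\begin{gathered}
\text{every map from a domain of $I$ to $X_\lambda$ factors}\\
\text{through $k_\alpha\colon X_\alpha\to X_\lambda$ for some $\alpha<\lambda$.}
\end{gathered}
\end{equation}
This is the only consequence of smallness that we use.

\begin{proof}[Proof of Theorem \ref{soathm}]
For each problem $(i,u,v)$ for $f_\lambda$, choose a factorization $u=k_\alpha u'$ with $\alpha<\lambda$, and put
\[
\phi(i,u,v)=k_{\alpha+1}\,c_\alpha(i,u',v).
\]
Then $(f_\lambda,\phi)\in I^\boxslash$. For any $(g,\psi)\in I^\boxslash$, call a square $(h,b)\colon f_\lambda\Ra g$ \emph{normal} if it takes every cell to the solution specified by $\psi$, that is, if
\[
h\,k_{\alpha+1}\,c_\alpha(i,u,v)=\psi(i,hk_\alpha u,bv)
\]
for every $\alpha<\lambda$ and every problem $(i,u,v)$ for $f_\alpha$. We make three observations.
\begin{enumerate}[(a)]
\item Every square $f\Ra g$ extends uniquely to a normal square. Indeed, the displayed equation prescribes the extension from $X_\alpha$ to $X_{\alpha+1}$.
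\item A normal square is a morphism $(f_\lambda,\phi)\to(g,\psi)$, because every value of $\phi$ is a cell.
\item A normal square followed by a morphism of $I^\boxslash$ is normal.
\end{enumerate}

Let $(e,1)$ be the normal extension of $(k_0,1)\colon f\Ra f_\lambda$, where the target carries $\phi$. By (b), it is an endomorphism of $(f_\lambda,\phi)$. If $(h,b)\colon(f_\lambda,\phi)\to(g,\psi)$ is any morphism, then by (c) the square $(he,b)$ is the normal extension of $(hk_0,b)$. By (a), therefore, $(h,b)$ is normal if and only if $he=h$. In particular $e^2=e$.

Split $e$ as $sr$, with $r\colon X_\lambda\to Ef$, $s\colon Ef\to X_\lambda$, and $rs=1$. Put
\[
Lf=rk_0,\qquad Rf=f_\lambda s,\qquad \chi_f(i,u,v)=r\phi(i,su,v).
\]
Because $e$ preserves $\phi$, we have $s\chi_f(i,u,v)=\phi(i,su,v)$ and $\chi_f(i,ru,v)=r\phi(i,u,v)$. So $(Rf,\chi_f)$ splits $(e,1)$ in $I^\boxslash$. Morphisms $(Rf,\chi_f)\to(g,\psi)$ now correspond to morphisms $(h,b)$ with $he=h$, hence to normal squares, and hence to squares $f\Ra g$. This says that $(Lf,1)$ exhibits $(Rf,\chi_f)$ as the free object of $I^\boxslash$ on $f$.

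The category $I^\boxslash$ is the category of algebras for the pointed endofunctor $f\mapsto f_1$, so its forgetful functor creates coequalizers of pairs that have a split coequalizer in $\M^\two$. As this functor has a left adjoint, it is strictly monadic by Beck's theorem. The unit has identity codomain components, so the monad lies over $\cod$. Theorem \ref{recthm}, applied to the composition law \eqref{compeq}, supplies the awfs. Its algebras have as underlying arrows exactly those with the right lifting property against $I$, which identifies the underlying wfs.
\end{proof}

\begin{rmk}
This awfs is also algebraically-free on $I$ in the sense of \cite{Gar09,Rie11}. For $i\in I$, put $s_i=\chi_i(i,Li,1)$. By \eqref{compeq} and the description of $\delta$ in Theorem \ref{recthm},
\[
\delta_i s_i=\chi_{Li}(i,LLi,s_i)=E(1,s_i)s_i,
\]
so $s_i$ is a coalgebra structure. The canonical solution to a problem $(i,u,v)$ for an algebra $(g,\psi)$ is the image of $s_i$ under the map of algebras $Ri\Ra g$ extending $(u,v)$, and this is $\psi(i,u,v)$.
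\end{rmk}

\subsection{Convergence of Garner's construction}

Theorem \ref{soathm} does not yet say that Garner's transfinite construction computes the awfs. For a set of generators, that construction, which is an instance of Kelly's \cite{Kel80}, unwinds to the following continuous chain $g_\alpha\colon G_\alpha\to Y$. We write $\iota$ for all of its transition maps, and we let maps over $Y$ act on problems by composition. Start with $g_0=f$. To form $G_{\alpha+1}$, attach a cell $d_\alpha(p)$ to $G_\alpha$ for each problem $p$ for $g_\alpha$, and impose the relations
\begin{equation}\label{garnereq}
d_\alpha(\iota p)=\iota\, d_\gamma(p)
\end{equation}
for all $\gamma<\alpha$ and all problems $p$ for $g_\gamma$.

\begin{thm}\label{convthm}
If $\lambda$ satisfies \eqref{stopeq}, then $\iota\colon G_\alpha\to G_{\alpha'}$ is invertible whenever $\lambda\cdot\omega\le\alpha\le\alpha'$, and $G_{\lambda\cdot\omega}\cong Ef$ under $X$ and over $Y$.
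\end{thm}

\begin{proof}
Define compatible maps $q_\alpha\colon X_\alpha\to G_\alpha$ for $\alpha\le\lambda$ and $t_\alpha\colon G_\alpha\to X_\lambda$ for all $\alpha$, under $X$ and over $Y$, by
\[
q_{\alpha+1}c_\alpha(p)=d_\alpha(q_\alpha p),\qquad t_{\alpha+1}d_\alpha(p)=\phi(t_\alpha p).
\]
The second formula respects \eqref{garnereq} because $t_\alpha\iota=t_\gamma$. The composite $t_\lambda q_\lambda$ is normal and extends $k_0$, so it equals $e$. We claim that
\begin{equation}\label{shifteq}
\iota\, q_\lambda t_\alpha=\iota\colon G_\alpha\to G_{\lambda+\alpha}
\end{equation}
for all $\alpha$.

The cases of zero and limit ordinals are immediate. Assuming \eqref{shifteq} for $\alpha$, it suffices to check the next case on each cell $d_\alpha(p)$. By the definition of $\phi$, we have $\phi(t_\alpha p)=k_{\gamma+1}c_\gamma(p')$ for some $\gamma<\lambda$ and some $p'$ with $k_\gamma p'=t_\alpha p$. Hence $q_\lambda t_{\alpha+1}d_\alpha(p)=\iota\,d_\gamma(q_\gamma p')$. By the inductive hypothesis, the problems $q_\gamma p'$ and $p$ have the same image at stage $\lambda+\alpha$. By \eqref{garnereq}, their cells agree in $G_{\lambda+\alpha+1}$. This proves the claim.

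If $\alpha\ge\lambda\cdot\omega$, then $\lambda+\alpha=\alpha$. Writing $r_\alpha=\iota q_\lambda\colon X_\lambda\to G_\alpha$, we obtain $r_\alpha t_\alpha=1$ and $t_\alpha r_\alpha=e$. Thus each such $G_\alpha$ splits $e$, and $\iota=r_{\alpha'}t_\alpha$ is the canonical isomorphism between two splittings.
\end{proof}

\subsection{Separating the hypotheses}

The following example shows that Quillen's hypothesis is weaker than Garner's condition, even if that condition is imposed only on the domains of the generators.

\begin{ex}\label{sepex}
An object of $\E$ consists of a compact Hausdorff space $U$, sets $O$ and $V$, a function $d\colon V\to O\times U$, and a partial function $m$ from $V$ to $U$. Let $J=\{j\}$, where
\[
j\colon A=\langle o,u\rangle\to\langle o,u,v\mid dv=(o,u)\rangle,
\]
and let $I$ consist of $j$, $\emptyset\to\langle o\rangle$, and $\langle o,o'\rangle\to\langle o\rangle$. Attaching these cells does not change $U$, and colimits of chains of such attachments are formed on underlying sets. So $I$ and $J$ permit Quillen's argument.

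Call an arrow a weak equivalence if it is bijective on $O$. Relative $J$-cell complexes are weak equivalences, and an arrow lifts against $I$ just when it is a weak equivalence that lifts against $J$. By the recognition theorem \cite[Theorem 2.1.19]{Hov99}, $\E$ is a cofibrantly generated model category.

The object $A$ represents $O\times U$. For each infinite regular $\lambda$, the space $\beta\lambda$ is the colimit of its split subobjects $\beta\alpha$, $0<\alpha<\lambda$, and a uniform ultrafilter lies in none of them. Taking $O=1$ and $V=\emptyset$, we see that $A$ is neither presentable nor bounded for any proper factorization system.

Nor is $A$ small relative to pushouts of the codiagonal of $j$, which identify two elements of $V$ with the same value of $d$. Garner's construction makes such identifications after it merges elements of $O$. Take $O=1$, the ordinal space $U=[0,\lambda]$, and $V=[0,\lambda)$, with $d$ constant and $m$ the inclusion. Identify the elements of $V$ with $0$, one after another. At stage $\alpha<\lambda$, the closure of $[0,\alpha)$ in $U$ has been collapsed, and $0$ and $\lambda$ are still distinct. In the colimit, $U$ is a point.
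\end{ex}

\section{Algebraic model structures and Quillen adjunctions}\label{modelsec}

With Theorem \ref{soathm} in hand, it remains to construct comparison maps and adjunctions of awfs. As explained in Section \ref{liftssec}, both are given by operations on lifting functions.

\subsection{Existence}

The simplest way to obtain a comparison map is to adjoin $J$ to $I$. This is not available to us, since the domains of $J$ need not be small relative to all cofibrations. We modify $J$ instead, as in \cite[11.2.9]{Hir03} and \cite[Theorem 3.8]{Rie11}.

\begin{thm}\label{modelthm}
Every model category that is cofibrantly generated by sets $I$ and $J$ has an algebraic model structure, generated by $I$ and a set $J'$ with the same domains as $J$.
\end{thm}

\begin{proof}
Factor each $j\in J$ as a relative $I$-cell complex $j'$ followed by a trivial fibration. Then $j'$ is a trivial cofibration of which $j$ is a retract. So the set $J'$ of these arrows detects the fibrations. Its domains are small relative to the trivial cofibrations, so it permits Quillen's argument. By Theorem \ref{soathm}, $I$ and $J'$ generate awfs with the required underlying wfs.

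Fix a cell presentation of each $j'$. Given $(f,\phi)\in I^\boxslash$, solve each problem $(j',a,b)$ one cell at a time using $\phi$. The solution is the unique extension $\ell$ of $a$ with $\ell c=\phi(i,\ell ci,bc)$ for each cell $c\colon\cod i\to\cod j'$. This description is preserved by morphisms of $I^\boxslash$, so it defines a functor $I^\boxslash\to J'^\boxslash$ over $\M^\two$.

Suppose $(g,\psi)$ can be composed with $(f,\phi)$ and $(j',a,b)$ is a problem for $gf$. Let $\ell$ be the solution to $(j',fa,b)$ for $g$, and $\ell'$ the solution to $(j',a,\ell)$ for $f$. For each cell,
\[
\ell'c=\phi\bigl(i,\ell'ci,\psi(i,f\ell'ci,bc)\bigr)=(\psi\bullet\phi)(i,\ell'ci,bc).
\]
So our functor preserves composition and defines a comparison map.
\end{proof}

By \cite[\S3.1]{Rie11}, every cofibrantly generated model category therefore has a fibrant replacement monad, a cofibrant replacement comonad, and a distributive law between them. Radulescu-Banu \cite{RB99} constructed a comonad in general, and a monad when the trivial cofibrations are monomorphisms.

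\subsection{Transfer}

Let $T\colon\M\rightleftarrows\K\colon S$ be an adjunction and $\J$ a small category over $\M^\two$. Transposing problems and their solutions gives an isomorphism
\begin{equation}\label{pbeq}
(T\J)^\boxslash\cong\K^\two\times_{\M^\two}\J^\boxslash.
\end{equation}
In words, a $T\J$-lifting function for $g$ is a $\J$-lifting function for $Sg$. Transposition respects \eqref{compeq}, as observed in \cite[Theorem 6.15]{Rie11}. We obtain the following extension of \cite[Theorems 3.10 and 3.13]{Rie11}.

\begin{thm}\label{transferthm}
Let $\M$ have an algebraic model structure generated by $\I$ and $\J$, and let $T\colon\M\rightleftarrows\K\colon S$ be an adjunction with $\K$ complete and cocomplete. Suppose that
\begin{enumerate}[\upshape(i)]
\item $T\I$ and $T\J$ are sets that permit Quillen's argument or, more generally, each generates an awfs;
\item $S$ takes the left class of the wfs underlying the awfs generated by $T\J$ to weak equivalences.
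\end{enumerate}
Then $T\I$ and $T\J$ generate an algebraic model structure on $\K$ whose weak equivalences and fibrations are created by $S$, and $T\dashv S$ is canonically an algebraic Quillen adjunction.
\end{thm}

For sets that permit Quillen's argument, it suffices to check (ii) on relative $TJ$-cell complexes. The conditions are then those of Kan's classical theorem \cite[11.3.2]{Hir03}.

\begin{proof}
The two awfs exist by (i) and Theorem \ref{soathm}. By \eqref{pbeq}, their right classes are the preimages of the fibrations and trivial fibrations of $\M$. By (ii), the left class for $T\J$ consists of cofibrations that are weak equivalences. Conversely, if such an arrow is factored using $T\J$, its right factor is a trivial fibration by the 2-of-3 property, so it is a retract of its left factor. Thus $\K$ is a model category.

By \eqref{pbeq}, the functor $\xi^*\colon\I^\boxslash\to\J^\boxslash$ pulls back to a lift $(T\I)^\boxslash\to(T\J)^\boxslash$ of the identity, which defines the comparison map of $\K$. The projections to $\I^\boxslash$ and $\J^\boxslash$ are lifts of $S$, and they commute with the comparison functors by construction.
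\end{proof}

\subsection{Diagrams of Quillen adjunctions}

Riehl gave criteria for an adjunction to be algebraic with respect to given awfs, in terms of coalgebra structures on the images of the generators \cite[Corollary 6.17]{Rie11}, \cite{Rie13}. If we are free to choose the awfs, we can treat a whole diagram at once. Recall that a model category is \emph{accessible} if it is locally presentable and has accessible functorial factorizations.

\begin{thm}\label{diagramthm}
Consider a functor from a small category $\D$ to the category of model categories and Quillen adjunctions, sending $a\colon c\to d$ to $T_a\colon\M_c\rightleftarrows\M_d\colon S_a$. Suppose that either
\begin{enumerate}[\upshape(i)]
\item each $\M_d$ is cofibrantly generated by sets $I_d$ and $J_d$, and each $T_a$ takes the domains of $I_c$ and of $J_c$ to objects that are small relative to the cofibrations and the trivial cofibrations, respectively; or
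\item each $\M_d$ is accessible.
\end{enumerate}
Then the functor lifts to the category of algebraic model structures and algebraic Quillen adjunctions.
\end{thm}

\begin{proof}
We first give each $\M_d$ a preliminary algebraic model structure, with generators $\I_d$ and $\J_d$ and comparison map $\xi_d$. In case (i), use Theorem \ref{modelthm}, which does not alter the domains of the generators. In case (ii), each of the two wfs underlies an awfs generated by a small category \cite[Theorem 4.3]{Ros17}. Add the generating category for the trivial cofibrations to that for the cofibrations as a summand, and let $\xi_d^*$ be restriction.

Now put
\[
\I'_d=\coprod_{a\colon c\to d}T_a\I_c,\qquad \J'_d=\coprod_{a\colon c\to d}T_a\J_c.
\]
In case (i), these are sets of cofibrations and of trivial cofibrations that permit Quillen's argument, so they generate awfs by Theorem \ref{soathm}. In case (ii), they do so because $\M_d$ satisfies Garner's condition.

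By \eqref{pbeq}, an object of $(\I'_d)^\boxslash$ is an arrow $g$ together with an $\I_c$-lifting function $\phi_a$ for $S_ag$, for each $a\colon c\to d$. Such a family exists just when $g$ is a trivial fibration, since each $S_a$ is right Quillen and one of them is the identity. The same reasoning applies to $\J'_d$. So the underlying wfs are unchanged.

Define the new comparison functor by $(g,(\phi_a)_a)\mapsto(g,(\xi_c^*\phi_a)_a)$. For $b\colon d\to d'$, define both lifts of $S_b$ by
\[
\bigl(g,(\phi_{a'})_{a'\colon c\to d'}\bigr)\mapsto\bigl(S_bg,(\phi_{ba})_{a\colon c\to d}\bigr).
\]
All of these functors preserve composition of algebras, which is computed separately at each index. The formulas show that the lifts commute with the comparison functors and are functorial in $b$.
\end{proof}

The condition on the $T_a$ in (i) is automatic if every object is small relative to the cofibrations, as for topological spaces. Theorem \ref{nonadjthm} will show that it cannot be omitted, even for a single adjunction.

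\section{The comparison map}\label{compsec}

Write $Rf$ and $Qf$ for the objects through which $(\CC_t,\FF)$ and $(\CC,\FF_t)$ factor $f$, so that the comparison map has components $\xi_f\colon Rf\to Qf$. The theorem of Garner, Riehl, and Shulman \cite[Theorem 5.1]{Rie11} that these are $\CC$-coalgebras assumes that all cofibrations are monomorphisms. An argument by universal properties needs less.

\begin{thm}\label{compthm}
Let sets $J\subset I$ generate an algebraic model structure on $\M$, with $\xi^*$ given by restriction of lifting functions. Suppose that $\M(A,-)$ takes cofibrations to injections for each domain $A$ of $J$. Then every $\xi_f$ is a $\CC$-coalgebra.
\end{thm}

\begin{proof}
Fix $f$, write $\xi=\xi_f$, and let $(Ff,\phi)\in J^\boxslash$ and $(F_tf,\theta)\in I^\boxslash$ be the free algebras. Then $\xi$ is the morphism of $J^\boxslash$ over $\cod f$ with $\xi\cdot C_tf=Cf$. Call an arrow \emph{$J$-monic} if $\M(A,-)$ takes it to an injection for each domain $A$ of $J$.

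Suppose $\xi=pa$, where $a$ is $J$-monic and $(p,\psi)\in I^\boxslash$. Define an $I$-lifting function $\chi$ for $F_tf\cdot p$ by
\[
\chi(j,au,v)=a\phi(j,u,v)\qquad(j\in J),
\]
and by $\chi=\theta\bullet\psi$ on all problems not of this form. Then $a$ is a morphism of $J^\boxslash$ and $p$ is a morphism of $I^\boxslash$. By freeness, there is a unique morphism $s\colon(F_tf,\theta)\to(F_tf\cdot p,\chi)$ over $\cod f$ with $s\cdot Cf=a\cdot C_tf$. The uniqueness clauses for the two free algebras give $ps=1$ and $s\xi=a$.

We may take $a$ to be a cofibration. Then $\xi$ is a retract of $a$, and so is $J$-monic. It follows that $a$ is $J$-monic in \emph{every} factorization $\xi=pa$. Call a problem $(i,u,v)$ for $F_tf$ \emph{old} if $i\in J$ and $u$ factors through $\xi$. For every factorization $\xi=pa$ with $(p,\psi)\in I^\boxslash$, we claim that $s$ is the unique map satisfying
\begin{equation}\label{seceq}
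ps=1,\qquad s\xi=a,\qquad s\,\theta(i,u,v)=\psi\bigl(i,su,\theta(i,u,v)\bigr),
\end{equation}
the last for all problems that are not old. Indeed, given the first two equations, $su$ factors through $a$ just when $u$ factors through $\xi$, and $s$ automatically carries $\theta$ to $\chi$ on old problems. The third equation says that it does so on the others.

Let $\psi$ and $\psi'$ be the lifting functions of the free algebras $F_t\xi$ and $F_tC\xi$. Let $s\colon Qf\to Q\xi$ solve \eqref{seceq} for $\xi=F_t\xi\cdot C\xi$. To show that $s$ is a coalgebra structure, it remains to prove that $\delta_\xi s=Q(1,s)s$. We check that both sides solve \eqref{seceq} for the factorization
\[
\xi=(F_t\xi\cdot F_tC\xi)\cdot CC\xi,
\]
with lifting function $\psi\bullet\psi'$. For $\delta_\xi s$, this follows from the description of $\delta$ in Theorem \ref{recthm}. For $t=Q(1,s)s$, we have $F_tC\xi\cdot t=s$ and $t\xi=CC\xi$. Since $(Q(1,s),s)\colon F_t\xi\Ra F_tC\xi$ is a map of algebras, for each problem that is not old, with $y=\theta(i,u,v)$, we have
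\[
ty=Q(1,s)\psi(i,su,y)=\psi'(i,tu,sy)=\psi'\bigl(i,tu,\psi(i,su,y)\bigr)=(\psi\bullet\psi')(i,tu,y).\qedhere
\]
\end{proof}

The theorem applies, for instance, to the folk model structure on small categories. There the only domain of $J$ is the terminal category, and the cofibrations are the functors that are injective on objects. Some injectivity hypothesis is needed, however the awfs are chosen.

\begin{ex}
Omitting $U$ and $m$ from Example \ref{sepex} gives a combinatorial model structure on the category of functions $V\to O$. Choose any algebraic model structure on it, and write $RX$ and $QX$ for the objects through which $X\to1$ is factored. Let $X_n=(\emptyset\to n)$.

The object $QX_2$ has $O=1$, so $X_2\to QX_2$ factors through $\pi\colon X_2\to X_1$. By freeness, $\xi\colon RX_2\to QX_2$ factors through $R\pi$. Since $RX_1$ is fibrant, its set $V$ has an element. The two sections of $\pi$ carry this to two elements of $RX_2$, which lie over different points of $O$ and are identified by $R\pi$. Cofibrations are injective on $V$, so $\xi$ is not a cofibration.
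\end{ex}

\begin{rmk}
The statement of \cite[Theorem 5.1]{Rie11} also allows categories $\I=\J\sqcup\I'$. It fails in that generality, as a variant of an example in the introduction of \cite{CS25} shows. On $\Set\times\Set$, let $\J$ consist of a cospan $b\to a\leftarrow b'$ and an isolated object $(\emptyset,1)\to(\emptyset,2)$. Here $b$ and $b'$ are copies of $(\emptyset,\emptyset)\to(1,\emptyset)$, and $a$ is $(\emptyset,1)\to(1,1)$. Let $\I'$ be the single arrow $(\emptyset,\emptyset)\to(\emptyset,1)$.

These generate a model structure whose cofibrations are the monomorphisms. An arrow is a weak equivalence when the domain and codomain of its second component are both empty or both nonempty. A lifting function includes two sections of the first component, which must agree if the second component has nonempty domain. For $f\colon(\emptyset,\emptyset)\to(1,1)$, we therefore have $Rf=(2,\emptyset)$, and $\xi_f$ identifies the two points.
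\end{rmk}

\section{A model structure that is not algebraic}\label{nonalgsec}

In the classical theory, one purpose of smallness is to produce functorial factorizations. We now show that their existence is no substitute for it. By a \emph{fibrant replacement monad} we mean a monad with fibrant values whose unit consists of trivial cofibrations. Every algebraic model structure provides one, by restricting $\FF$ to arrows with terminal codomain.

\begin{thm}\label{nonalgthm}
There is a model category with functorial factorizations that has no fibrant replacement monad, and hence no algebraic model structure. It can be chosen to have either of the following properties.
\begin{enumerate}[\upshape(i)]
\item The fibrations and trivial fibrations are characterized by the right lifting property against a set of three arrows, and the left factors are relative cell complexes on these arrows.
\item Provided the measurable cardinals form a set, the category is locally presentable.
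\end{enumerate}
\end{thm}

The obstruction comes from fixed points. Given a fibrant replacement monad $R$ and an automorphism $\sigma$ of $X$, the fixed points of $R\sigma$ form an algebra, and so are fibrant. We arrange that this contradicts Cantor's theorem.

\subsection{The category}

We treat both cases together, starting from a category $\cU$ monadic over $\Set$, with free functor $F$, and a full replete reflective subcategory $\A$. Write $\hat FS$ for the reflection of $FS$, which is the free object of $\A$ on $S$.

For (i), let $\cU=\A$ be the category of compact Hausdorff spaces. For (ii), choose an uncountable regular $\kappa$ above all measurable cardinals, so that every $\kappa$-complete ultrafilter is principal. Let $\cU$ be the category of $\kappa$-complete Boolean algebras. The power set functor $\Set^{\mathrm{op}}\to\cU$ has left adjoint $\cU(-,2)$ and is fully faithful by the choice of $\kappa$; compare \cite[Appendix]{AR94}. Let $\A$ be its essential image, so that $\hat FS$ is the power set of $2^S$. In both cases,
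\begin{equation}\label{growtheq}
|\hat FS|=2^{2^{|S|}}\quad\text{for infinite }S.
\end{equation}

Call an arrow of $\cU$ an \emph{$\A$-equivalence} if the reflector inverts it. Since $\cU$ is complete and well-powered, a theorem of Cassidy, H\'ebert, and Kelly \cite[\S3]{CHK85} says that these form the left class of an orthogonal factorization system. Call the arrows in the right class \emph{local}. An object $U$ lies in $\A$ just when $U\to1$ is local. In case (i), the $\A$-equivalences are the isomorphisms and can be ignored.

\begin{defn}
An object of $\N$ consists of an object $U\in\cU$, sets $P$ and $V$, and
\begin{itemize}
\item a function $d\colon V\to U$;
\item a function $m\colon P\times V\to U$ that is independent of its first variable, written $m(v)$ when $P\neq\emptyset$;
\item for each $p\in P$, a reflexive relation $\to_p$ on $V$, such that $v\to_pw$ implies $m(v)=m(w)$.
\end{itemize}
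\end{defn}

No operation takes values in $P$ or $V$, so generated subobjects have bounded size, and $\N$ is complete and cocomplete by Section \ref{structssec}. In case (ii), it is the category of models of a universal Horn theory of bounded arity, and so is locally presentable \cite[Chapter 5]{AR94}.

\subsection{The factorization}

Let $I$ consist of the three arrows
\begin{align*}
i_0&\colon\emptyset\to\langle u\rangle,\\
i_1&\colon\langle u\rangle\to\langle u,v\mid dv=u\rangle,\\
i_2&\colon\langle p,u,w\rangle\to\langle p,u,w,v\mid dv=u,\ v\to_pw\rangle,
\end{align*}
together with the $\A$-equivalences between objects with $P=V=\emptyset$. Here $\emptyset$ is the initial object, $p\in P$, $u\in U$, and $v,w\in V$. The effect of attaching cells can be read off from the universal properties. It never changes $P$.
\begin{itemize}
\item A set $S$ of $i_0$-cells replaces $U$ by $U\sqcup FS$.
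\item A set $S$ of $i_1$-cells replaces $V$ by $V\sqcup S$, each new element being related only to itself. If $P=\emptyset$, then $U$ is unchanged. Otherwise $U$ becomes $U\sqcup FS$, and $m$ takes each new element to the corresponding generator.
\item A set of $i_2$-cells leaves $U$ unchanged. Each adds an element $v$ with $m(v)=m(w)$ and the single non-reflexive relation $v\to_pw$.
\item Pushing out along an $\A$-equivalence $U\to U'$ replaces $U$ by $U'$.
\end{itemize}

\begin{lem}\label{factlem}
Every $f\colon X\to Y$ in $\N$ factors functorially as a relative $I$-cell complex $X\to Ef$ followed by an arrow with the right lifting property against $I$.
\end{lem}

\begin{proof}
To \emph{localize} an object over $Y$, factor $U\to U_Y$ as an $\A$-equivalence followed by a local arrow, and push out along the former. Form $X_0$ from $X$ by attaching an $i_0$-cell for every $i_0$-problem and localizing. Form $X_1$ from $X_0$ by attaching an $i_1$-cell for every $i_1$-problem and localizing. For $n\ge1$, form $X_{n+1}$ from $X_n$ by attaching an $i_2$-cell for every $i_2$-problem. Let $Ef$ be the colimit. Each step is functorial in $f$. From $X_1$ onwards, $P$ and $U$ are constant, and $V_{Ef}$ is the union of the $V_{X_n}$.

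The arrow $U_{Ef}\to U_Y$ is surjective and local, so $Ef\to Y$ lifts against $i_0$ and the $\A$-equivalences. Each $i_2$-problem factors through some $X_n$ with $n\ge1$, and is solved at the next stage.

An $i_1$-problem consists of $y\in V_Y$ and $u\in U_{Ef}$ over $dy$. If $P_X=\emptyset$, then $U_{Ef}\cong U_{X_0}$, and the problem is solved in $X_1$. Otherwise, choose $p\in P_X$. As $U_{X_0}\to U_Y$ is surjective, there is some $w\in V_{X_1}$ over $y$. Since $y\to_{fp}y$, the elements $p,u,w,y$ pose an $i_2$-problem. Its solution $v$ lies over $y$ and satisfies $dv=u$, as required.
\end{proof}

Thus $I$ generates a functorial wfs on $\N$. We take its classes as the cofibrations and fibrations and declare every arrow a weak equivalence. This defines a model structure.

\subsection{Fixed points}

\begin{proof}[Proof of Theorem \ref{nonalgthm}]
Suppose $R$ is a fibrant replacement monad on $\N$. Let $X$ have $P=\{p_0,p_1\}$, $U=F\NN$, and $V=\emptyset$. Put $Z=RX$, and let $\sigma$ be the automorphism of $Z$ induced by exchanging $p_0$ and $p_1$. The equalizer $Z^\sigma$ of $\sigma$ and the identity is an $R$-algebra, hence a retract of $R(Z^\sigma)$, and hence fibrant. Writing $U^\sigma$ and $V^\sigma$ for its components, we conclude that $U^\sigma\in\A$ and that
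\begin{equation}\label{surjeq}
d\colon V^\sigma\to U^\sigma\ \text{is surjective.}
\end{equation}

Factor the unit as $X\to E\xrightarrow{\rho}Z$ by Lemma \ref{factlem}. Since the unit is a cofibration, $\rho$ has a section $s$ under $X$. In particular $P_Z=\{p_0,p_1\}$, on which $\sigma$ has no fixed point.

Let $S_0$ and $S_1$ be the sets of $i_0$-cells and $i_1$-cells of $E$. Since $U_Z\in\A$ and $U_E\to U_Z$ is local, $U_E$ lies in $\A$. The reflector preserves coproducts, so
\[
U_E\cong\hat F(\NN\sqcup S_0\sqcup S_1).
\]
Suppose a nonempty subset $S$ of this basis is contained in $s(U^\sigma)$. The canonical map $\hat FS\to U_E$ is a split monomorphism, and it factors through $U^\sigma$ because $U^\sigma\in\A$. Therefore
\begin{equation}\label{boundeq}
|\hat FS|\le|U^\sigma|.
\end{equation}
This applies to $S=\NN$, so $V^\sigma$ is infinite by \eqref{surjeq}.

By construction, $V_E$ is a forest with set of roots $S_1$. For a root $x$, there is no pair $(p,w)$ with $x\to_pw$ and $w\ne x$. For any other element there is exactly one such pair, and following these relations leads to a root in finitely many steps. The function $m$ takes each element to the generator named by its root.

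Let $v\in V^\sigma$. If $v\to_pw$ in $Z$ with $w\neq v$, then also $v\to_{\sigma p}\sigma w$ with $\sigma w\ne v$. Since $\sigma p\ne p$ and $s$ is injective, this gives two pairs for $sv$, which is impossible. So $v\to_pw$ implies $w=v$.

Now let $t(v)\in S_1$ be the root of $sv$. Apply $\rho$ to the path from $sv$ to $t(v)$. By the previous paragraph the resulting path is constant, so $\rho\,t(v)=v$. Hence $t\colon V^\sigma\to S_1$ is injective. The generator named by $t(v)$ is $m(sv)=s(m(v))$, and $m(v)$ is fixed by $\sigma$ because $m$ is independent of $P$. We may therefore take $S=t(V^\sigma)$ in \eqref{boundeq}. With \eqref{growtheq} and \eqref{surjeq}, this gives the contradiction
\[
2^{2^{|V^\sigma|}}\le|U^\sigma|\le|V^\sigma|.\qedhere
\]
\end{proof}

\begin{rmk}
The homotopy category of $\N$ is trivial, but this is inessential. For any model category $\M$, the product $\N\times\M$ is Quillen equivalent to $\M$. The same proof, applied to the first component of $R(X,1)$, shows that the product has no fibrant replacement monad.
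\end{rmk}

\section{A Quillen adjunction that is not algebraic}\label{nonadjsec}

Finally, we show that Theorem \ref{diagramthm}(i) needs its hypothesis on the left adjoints. Both model categories below are algebraic, by Theorem \ref{modelthm}.

\begin{thm}\label{nonadjthm}
There is a Quillen adjunction between cofibrantly generated model categories that is not an algebraic Quillen adjunction for any choice of algebraic model structures on them.
\end{thm}

\subsection{The target}

An object of $\K$ consists of a compact Hausdorff space $U$, a set $V$, a function $m\colon V\to U$, and a function $U\times V\to V$, written $(a,v)\mapsto av$, such that
\[
a(av)=av,\qquad m(av)=m(v).
\]
The \emph{descendants} of $v$ are the elements $a_n\cdots a_1v$ with $n\ge0$. The subobject generated by $U_0\subset U$ and $V_0\subset V$ consists of the closure of $U_0\cup m(V_0)$ and the descendants of $V_0$ formed using points of this closure. So $\K$ is complete and cocomplete. Moreover, in any colimit, every element of $V$ descends from an element that comes from the diagram.

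The arrow $\emptyset\to\langle v\rangle$ permits Quillen's argument, because its domain is initial. It generates a model structure on $\K$ in which every arrow is a weak equivalence and the fibrations are the arrows surjective on $V$. Let $X$ be the object with $U=\beta\NN$ and $V=\emptyset$.

\begin{lem}\label{rootlem}
Let $X\to Z$ be a cofibration.
\begin{enumerate}[\upshape(a)]
\item Each nonempty fiber of $m\colon V_Z\to U_Z$ contains an element, its \emph{root}, from which the whole fiber descends. A root descends from no other element.
\item For each $v\in V_Z$, there is at most one $a\in U_Z$ with $av=v$.
\item The map $U_X\to U_Z$ is injective, and the closure of any infinite $N\subset m(V_Z)$ has cardinality $2^{2^{|N|}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Attaching a set $S$ of cells to $X$ gives an object $X_S$ with $U=\beta\NN\sqcup\beta S$. Its set $V$ consists of the words $a_n\cdots a_1t$, with $t\in S$ and consecutive letters $a_k\in U$ distinct, and $m$ takes such a word to $t$. All three statements hold for $X_S$, and descent there is antisymmetric.

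For $S=V_Z$, the evident map $\rho\colon X_S\to Z$ is a fibration, so it has a section $s$ under $X$. Statements (b) and (c) and antisymmetry pass to the subobject $Z$. The section $s$ carries a nonempty fiber of $m$ into the fiber over some $t\in S$, so the original fiber descends from $\rho t$. If $\rho t$ descends from $v$, then $v$ lies in the same fiber, and $v=\rho t$ by antisymmetry.
\end{proof}

For a nonempty set $\Lambda$, consider the arrow
\[
c_\Lambda\colon A=\langle a\rangle\to B=\langle a,\ x_k\ (k\in\Lambda)\mid ax_k=x_k\rangle.
\]
It is a cofibration: to lift $x_k$ along a fibration, choose any preimage $v$ and take $av$.

\begin{prop}\label{nocoalgprop}
If $(\LL,\RR)$ is any awfs on $\K$ whose underlying wfs consists of the cofibrations and fibrations, then $c_\Lambda$ has no $\LL$-coalgebra structure.
\end{prop}

\begin{proof}
Suppose it has one. A \emph{complex} will mean a coalgebra $X\to G$, and a map of complexes a map of coalgebras that is the identity on $X$. The facts recalled in Section \ref{awfsssec} have three consequences.
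\begin{itemize}
\item Complexes have coproducts and pushouts, formed as in the category of objects under $X$.
\item The cofree coalgebra on $X\to1$ is a terminal complex $Z$. Write $h_G\colon G\to Z$ for the unique map of complexes.
\item For a complex $G$ and $a\in U_G$, the pushout $G[a]=G\sqcup_AB$ is a complex, and $G\to G[a]$ is a map of complexes. A map of complexes $h\colon G\to G'$ induces a map of complexes $G[a]\to G'[ha]$.
\end{itemize}
For the last, give $G\to G[a]$ the structure of the pushout of $c_\Lambda\Leftarrow1_A\Ra1_G$, compose with $X\to G$, and use naturality of composition.

Say that $G$ \emph{avoids} a point $n\in m(V_Z)$ if $h_G(V_G)$ does not meet the fiber $m^{-1}(n)$.

\smallskip
\emph{Step 1: if $G$ does not avoid $n$, then $h_G(V_G)$ contains the root $z$ of $m^{-1}(n)$.}
Let $D\subset V_Z$ be the set of descendants of $h_G(V_G)$. Let $Z'$ be the object with $U=U_Z$ and $V=V_Z\sqcup_DV_Z$. The two inclusions $Z\to Z'$ agree on $G$, so they induce a map $Z\sqcup_GZ\to Z'$.

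In the complex $Z\sqcup_GZ$, the two copies of $z$ have the same value of $m$, because $n$ comes from $U_G$. By Lemma \ref{rootlem}(a), they descend from a common element. The same is then true in $Z'$. Each copy of $V_Z$ in $Z'$ is closed under descent, so both copies of $z$ lie in a single copy of $V_Z$. This means that $z\in D$. Since a root descends only from itself, $z\in h_G(V_G)$.

\smallskip
\emph{Step 2: closed subsets of $U_Z$.}
For $n\in m(V_Z)$, let $H_n$ be the union of the sets $h_G(U_G)$ over all complexes $G$ that avoid $n$. Choose such a complex for each point of $H_n$ and form their coproduct. It still avoids $n$, so the image of its space $U$ is exactly $H_n$. Hence $H_n$ is compact, and so closed. Let $H$ be the set of points of $U_Z$ that lie in every $H_n$. The complex $X$ avoids every $n$, so $H$ is infinite by Lemma \ref{rootlem}(c).

\smallskip
\emph{Step 3: an injection $H\to m(V_Z)$.}
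Fix $k_0\in\Lambda$, and for $a\in U_Z$ put $\nu(a)=m(h_{Z[a]}x_{k_0})$. Let $a\in H$ and $n\in m(V_Z)$. Choose a complex $G$ that avoids $n$ and a point $a'\in U_G$ with $h_Ga'=a$. Since $h_{G[a']}$ factors through $Z[a]$, we have $\nu(a)=m(h_{G[a']}x_{k_0})$. There are two cases.

If $G[a']$ avoids $n$, then $\nu(a)\ne n$ and $\nu(a)\in H_n$.

If it does not, then by Step 1 the root $z$ of $m^{-1}(n)$ comes from $G[a']$. So $z$ descends from, and therefore equals, the image of an element of $V_G$ or of some $x_k$. The first possibility is excluded because $G$ avoids $n$. Hence $az=z$. By Lemma \ref{rootlem}(b), for a given $n$ this second case occurs for at most one $a\in H$.

It follows that $\nu$ is injective on $H$, and that each $H_n$ contains all but at most one point of $N=\nu(H)$. As $H_n$ is closed, it contains $\overline N\setminus N$. This holds for every $n$, so $\overline N\setminus N\subset H$. Therefore $|\overline N|\le|N|+|H|=|N|$, contradicting Lemma \ref{rootlem}(c).
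\end{proof}

\subsection{The adjunction}

\begin{proof}[Proof of Theorem \ref{nonadjthm}]
Let $\M$ be the category of functions $W\to O$ between sets. Give it the model structure generated by the single arrow
\[
c\colon(\emptyset\to1)\longrightarrow(1\to1),
\]
with every arrow a weak equivalence. Its cofibrations are bijective on $O$.

Define $S\colon\K\to\M$ by sending an object to the projection
\[
\{(a,v)\in U\times V\mid av=v\}\to U.
\]
This functor has a left adjoint $T$, which sends $\pi\colon W\to O$ to the object presented by points $a_o$ for $o\in O$, elements $x_w$ for $w\in W$, and the relations $a_{\pi w}x_w=x_w$. Since $Tc=c_1$ is a cofibration, $T\dashv S$ is a Quillen adjunction.

Choose any algebraic model structures on $\M$ and $\K$. The cofree coalgebra $Cc$ is a cofibration, so it has the form $(\emptyset\to1)\to(\Lambda\to1)$. The set $\Lambda$ is nonempty because $c$ is a retract of $Cc$. If the adjunction were algebraic, $T$ would take coalgebras to coalgebras, and $TCc\cong c_\Lambda$ would be a coalgebra. This contradicts Proposition \ref{nocoalgprop}.
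\end{proof}

\end{document}
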